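\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\ensuremath{\mathbb Z}}
\newcommand{\N}{\ensuremath{\mathbb N}}
\newcommand{\A}{\ensuremath{\mathcal A}}
\newcommand{\B}{\ensuremath{\mathcal B}}
\newcommand{\C}{\ensuremath{\mathcal C}}

\begin{document}

\title[Small representations in perfect difference sets]
{The optimal exponent for almost all representations in a perfect difference set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a perfect difference set $\A\subseteq\N$, each $n\ge1$ determines a
unique $t_n$ with $t_n,\,t_n+n\in\A$, and the greedy algorithm achieves
$t_n\ll n^3$. We construct a perfect difference set with $t_n\le n^2$ on a
set of logarithmic density one, and we prove that the exponent $2$ cannot be
lowered. More precisely, if $n$ is given the weight $1/(n\log n)$ and
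$1\le\theta\le2$, then the proportion of integers with $t_n\le n^\theta$ is
at most $\log_2\theta$ in every Sidon set, and our set attains this bound for
all $\theta$ at once.

We also construct a perfect difference set with
$t_n\le n^{4-\sqrt2+\varepsilon}$ for all but $O(x^{1-\delta})$ integers
$n\le x$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\N$ for the positive integers, and $\Delta(\A)$ for the set of positive
differences of a set $\A$ of integers. We call $\A$ a \emph{Sidon set} if each
$n\in\Delta(\A)$ comes from only one pair of elements. In that case we denote
the pair by
\[
\{t_n,\ t_n+n\}.
\]
A Sidon set $\A\subseteq\N$ with $\Delta(\A)=\N$ is a \emph{perfect
difference set}. Counting differences shows that $A(x)=|\A\cap[1,x]|$ is at
most $3\sqrt x$ for every Sidon set.

The efficiency of a perfect difference set can be measured by $A(x)$ or by
$t_n$. Cilleruelo and Nathanson~\cite{CN} showed that, for the first measure,
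perfect difference sets do essentially as well as Sidon sets. They reached
Ruzsa's exponent $\sqrt2-1$ \cite{Ru} and Kr\"uckeberg's bound
$\limsup A(x)/\sqrt x\ge1/\sqrt2$ \cite{Kr}. Later refinements, by Chen and
Fang and by Ma and Wu, are described in \cite{MW}.

These constructions supply the missing differences by very remote pairs, and
so they say little about the second measure. The greedy algorithm gives
$t_n\ll n^3$ \cite{Le}, and Problem~1 of \cite{CN} asks whether $t_n=o(n^3)$
is possible. The question of how fast $t_n$ has to grow goes back to
Erd\H os. It is Problem 1194 of \cite{Bl}, and the lower bound
$t_n\ge n^{2-o(1)}$ for infinitely many $n$ comes, to our knowledge, from the
discussion there. If uniqueness is dropped, the exponent $2$ can be reached:
Alon and Kolountzakis~\cite{AK} found random sets in which every $n\le x$ is
represented about $\log x$ times by elements below $x^2$.

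We determine the best possible exponent for almost all $n$, in the sense of
logarithmic density, together with the best possible distribution of
$\log t_n/\log n$. For a Sidon set $\A\subseteq\N$ and a set $D\subseteq\N$,
put
\[
G_\theta=\{n\in\Delta(\A):t_n\le n^\theta\},
\qquad
\lambda(D)=\sum_{n\in D,\ n\ge2}\frac1{n\log n}.
\]
Intervals inside $\lambda$ are intervals of integers, so that
$\lambda([1,x])\sim\log\log x$.

\begin{theorem}\label{upper}
There is a perfect difference set $\A\subseteq\N$ with the following
properties.
\begin{enumerate}
\item[(i)] We have $t_n\le n^2$ on a set of logarithmic density one. In fact
\[
\sum_{n\le x,\ t_n>n^2}\frac1n\ll(\log\log x)^2 .
\]
\item[(ii)] For every $\theta\in[1,2]$,
\[
\lim_{x\to\infty}\frac{\lambda(G_\theta\cap[1,x])}{\log\log x}=\log_2\theta .
\]
\item[(iii)] $\limsup_{x\to\infty}A(x)/\sqrt x\ge1/\sqrt2$.
\end{enumerate}
\end{theorem}

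Here $\log_2$ is the logarithm to base $2$. No Sidon set improves on (ii),
even for a single value of $\theta$.

\begin{theorem}\label{lower}
For every Sidon set $\A\subseteq\N$ and every $\theta\in[1,2]$,
\[
\limsup_{x\to\infty}\frac{\lambda(G_\theta\cap[1,x])}{\log\log x}
\le\log_2\theta .
\]
\end{theorem}

By partial summation, a set $G$ of lower logarithmic density $\gamma$ has
$\lambda(G\cap[1,x])\ge(\gamma+o(1))\log\log x$. The two theorems therefore
give the following.

\begin{corollary}\label{cor}
Let $1\le\theta<2$. In every perfect difference set, the integers $n$ with
$t_n>n^\theta$ have upper logarithmic density, and hence upper asymptotic
density, at least $1-\log_2\theta$. Thus $2$ is the least exponent $\theta$
for which some perfect difference set has $t_n\le n^\theta$ on a set of
logarithmic density one.
\end{corollary}

The exceptions in Theorem~\ref{upper} are concentrated near a very sparse
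sequence of scales. A different construction keeps them rare at every scale.
The price is the larger exponent $4-\sqrt2=2.585\ldots$.

\begin{theorem}\label{power}
For every $\varepsilon>0$ there are $\delta>0$ and a perfect difference set
$\A\subseteq\N$ such that
\[
\#\{n\le x: t_n>n^{4-\sqrt2+\varepsilon}\}\ll x^{1-\delta}.
\]
\end{theorem}

Both upper bounds allow exceptions, so they answer the question of \cite{CN}
for almost all $n$ and not for every $n$. We do not improve the exponent
$\sqrt2-1$ for the counting function.

Besides Bertrand's postulate, the only result that we quote is Singer's
theorem~\cite{Si}: for every prime $q$ there is a set of $q+1$ residues modulo
$N=q^2+q+1$ whose differences represent each nonzero residue exactly once. We
call it a \emph{Singer set}.

\section{Proof of Theorem~\ref{upper}}

\subsection{Sketch of the proof}
\begin{enumerate}
\item[$\bullet$] Suppose that the set built so far lies in $[1,L]$. We take a
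Singer set with $q$ only slightly larger than $L$, and we discard the at most
$L$ points that are responsible for the differences up to $L$.
\item[$\bullet$] The remaining points, regarded as integers, still represent
most numbers between $q$ and $q^2$. We adjoin them at a height of order $q^2$.
\item[$\bullet$] The next prime is slightly larger than $q^2$, so consecutive
ranges nearly meet.
\end{enumerate}

\subsection{Joining two Sidon sets}
The next lemma combines the splicing of Erd\H os and Kr\"uckeberg
\cite{St,Kr} with the insertion of a pair, as in the proof of
\cite[Theorem~3]{CN}.

\begin{lemma}\label{join}
Let $H\le W$ be positive integers, and let $\A\subseteq[1,H]$ and
$\B\subseteq[0,W)$ be Sidon sets with $\Delta(\A)\cap\Delta(\B)=\emptyset$.
Let $m$ be the least positive integer outside $\Delta(\A)$. Then there is a
Sidon set $\A^*\subseteq[1,10W]$ such that
\begin{enumerate}
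\item[(i)] $\A^*$ consists of $\A$, of $\B+W+H$, and of at most two further
elements;
\item[(ii)] $m\in\Delta(\A^*)$;
\item[(iii)] $\Delta(\A^*)\cap[1,W)\subseteq\Delta(\A)\cup\Delta(\B)\cup\{m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\A'=\A\cup(\B+W+H)\subseteq[1,3W]$. A difference $b+W+H-a$ between the
two parts is at least $W$, so it lies in neither $\Delta(\A)$ nor
$\Delta(\B)$. If two such differences are equal, then $b-b'=a-a'$, and both
sides must vanish. Hence $\A'$ is a Sidon set.

If $m\in\Delta(\A')$, take $\A^*=\A'$. Otherwise take
$\A^*=\A'\cup\{9W,9W+m\}$, and note that $m\le H\le W$. The differences between
a new element and an element of $\A'$ are at least $6W$, and they are distinct
because $m\notin\Delta(\A')$.
\end{proof}

If each term of a sequence $\A_0\subseteq\A_1\subseteq\cdots$ is obtained from
the preceding one by Lemma~\ref{join}, then the least missing difference
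increases at every step. So the union is a perfect difference set.

\subsection{Singer sets without small differences}

\begin{lemma}\label{singer}
Let $q$ be a prime, let $N=q^2+q+1$, and let $1\le L\le q$. There is a Sidon
set $\B\subseteq[0,N)$ with $|\B|>q-L$ and $\Delta(\B)\cap[1,L]=\emptyset$,
such that for $q\le x\le N$
\[
\#\{n\le x:n\notin\Delta(\B)\}\ll
x\left(\frac Lq+\sqrt{\frac qx}+\frac xN\right).
\]
The implied constant is absolute.
\end{lemma}

\begin{proof}
Let $S\subseteq[0,N)$ represent a Singer set. Let $Z$ consist of those
$s\in S$ for which $s+d$ is congruent modulo $N$ to an element of $S$ for some
$1\le d\le L$. Then $|Z|\le L$, and $\B=S\setminus Z$ has the first two
properties.

To prove the estimate we may assume that $x$ is an integer and that
$h=4x\le N$. For $y\in\Z/N\Z$, let $c(y)$ and $c_Z(y)$ be the numbers of
elements of $S$ and of $Z$ in the arc $\{y+1,\dots,y+h\}$. The mean value of
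$c$ is $\mu=(q+1)h/N\le h/q$. The sum $\sum_yc(y)^2$ counts the solutions of
$s-s'\equiv i-j\pmod N$ with $s,s'\in S$ and $1\le i,j\le h$. Therefore
\[
\sum_yc(y)^2=(q+1)h+h(h-1)=qh+h^2\le 2h^2 .
\]
Since $N\mu^2\ge h^2$, it follows that
\begin{equation}\label{variance}
\sum_y\bigl(c(y)-\mu\bigr)^2\le qh .
\end{equation}

Let $n\le x$, and write $n\equiv s-s'\pmod N$ with $s,s'\in S$. If
$n\notin\Delta(\B)$, then either $s-s'=n-N$, or one of $s,s'$ belongs to $Z$.

In the first case $s$ and $s'$ lie in the arc $\{-x,\dots,x-1\}$. This arc is
contained in at least $2x$ arcs of length $h$. By \eqref{variance}, one of
them has $c(y)\le\mu+\sqrt{2q}$. So the number of such $n$ is at most
\[
(\mu+\sqrt{2q})^2\ll \frac{x^2}N+q\le\frac{x^2}N+\sqrt{qx}.
\]

In the second case we use that $s$ and $s'$ lie together in at least $3x$
arcs of length $h$. By the Cauchy--Schwarz inequality and $0\le c_Z\le c$, the
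number of such $n$ is at most
\begin{align*}
\frac1{3x}\sum_yc_Z(y)c(y)
&=\frac1{3x}\Bigl(\mu h|Z|+\sum_yc_Z(y)\bigl(c(y)-\mu\bigr)\Bigr)\\
&\le\frac1{3x}\Bigl(\frac{h^2L}q+\sqrt{2h^2}\sqrt{qh}\Bigr)
\ll\frac{xL}q+\sqrt{qx}.\qedhere
\end{align*}
\end{proof}

\subsection{The inductive step}
Start with $\A_0=\{1\}$ and $L_1=100$. Suppose that
$\A_{k-1}\subseteq[1,L_k]$ is a Sidon set. Choose a prime $q_k$ with
\[
L_k\log L_k\le q_k\le2L_k\log L_k ,
\]
put $N_k=q_k^2+q_k+1$, and let $\B_k$ be the set given by
Lemma~\ref{singer} for $q_k$ and $L_k$. It shares no positive difference with
$\A_{k-1}$. Lemma~\ref{join}, with $H=L_k$ and $W=N_k$, produces a Sidon set
$\A_k\subseteq[1,L_{k+1}]$, where $L_{k+1}=10N_k$.

The union $\A=\bigcup_k\A_k$ is a perfect difference set, and
\begin{equation}\label{height}
t_n\le10N_k\qquad\text{for all } n\in\Delta(\B_k).
\end{equation}
We have $N_k<q_{k+1}\ll N_k\log N_k$. Hence
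\[
2\log N_k\le\log N_{k+1}\le2\log N_k+O(\log\log N_k),
\]
and consequently
\begin{equation}\label{growth}
\log\log N_k=k\log2+O(1).
\end{equation}

\subsection{The sequence $t_n$}
Let $E_k$ be the set of integers in $(q_k,N_k]$ that are not in
$\Delta(\B_k)$. We apply Lemma~\ref{singer} to each dyadic subinterval of
$(q_k,N_k]$. The second and third terms of the bound give geometric series,
and so
\begin{equation}\label{Ek}
\sum_{n\in E_k}\frac1n\ll\frac{L_k}{q_k}\log N_k+1\ll1 .
\end{equation}

(i) Since $10N_k\le(6q_k)^2$, inequality \eqref{height} shows that every
$n\in(q_k,q_{k+1}]$ with $t_n>n^2$ lies in
\[
(q_k,6q_k]\cup E_k\cup(N_k,q_{k+1}] .
\]
The sum of the reciprocals of these integers is $O(\log\log N_k)=O(k)$. By
\eqref{growth}, only $O(\log\log x)$ values of $k$ have $q_k<x$. This proves
(i).

(ii) By \eqref{height}, the set $G_\theta$ contains every integer $n\notin E_k$
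with $(10N_k)^{1/\theta}\le n\le N_k$. These integers exceed $q_k$ because
$\theta\le2$. Using \eqref{Ek} we get
\[
\lambda\bigl(G_\theta\cap(q_k,N_k]\bigr)\ge\log\theta-O(1/\log N_k).
\]
The intervals $(q_k,N_k]$ are disjoint, and by \eqref{growth} the number of
them inside $[1,x]$ is $(\log\log x)/\log2+O(1)$. Thus
\[
\lambda(G_\theta\cap[1,x])\ge(\log_2\theta)\log\log x-O(1).
\]
The matching upper bound is Theorem~\ref{lower}, whose proof does not use this
section.

(iii) We have $A(2N_k+L_k)\ge|\B_k|>q_k-L_k$, where $L_k=o(q_k)$ and
$N_k\sim q_k^2$. This finishes the proof of Theorem~\ref{upper}.

\section{Proof of Theorem~\ref{lower}}

\subsection{Sketch of the proof}
The differences of a Sidon set in $[1,Y]$ have a smoothed density which
essentially decreases as the scale runs from $\sqrt Y$ to $Y$. So, in order to
represent many integers above $Y^{1/\theta}$, the set has to represent many
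integers between $\sqrt Y$ and $Y^{1/\theta}$, and no smaller pair can then
represent those. We cut $\A$ into pieces and add up this loss.

The argument refines Erd\H os's count of close pairs \cite{St}. The same range
of scales accounts for the constant $\log2$ in O'Bryant's recent sharpening of
Erd\H os's theorem \cite{OB}.

\subsection{A monotonicity property}
For $D\subseteq\N$ and $h>0$, define
\[
f_D(h)=\frac1h\sum_{n\in D}e^{-n/h}.
\]

\begin{lemma}\label{smooth}
For every $D\subseteq\N$ and $2\le U\le W$,
\[
\int_U^Wf_D(h)\frac{dh}{h\log h}
=\lambda\bigl(D\cap(U,W]\bigr)+O\Bigl(\frac1{\log U}\Bigr),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
For every $y>0$ we have
\[
\sum_{n\le y}\frac{1-e^{-n/y}}n+\sum_{n>y}\frac{e^{-n/y}}n\le2 .
\]
Therefore, for $y\ge U$,
\[
\int_U^yf_D(h)\frac{dh}h=\sum_{n\in D}\frac{e^{-n/y}-e^{-n/U}}n
=\sum_{n\in D,\ U<n\le y}\frac1n+O(1).
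\]
Partial summation against $1/\log y$ gives the result.
\end{proof}

\begin{lemma}\label{mono}
Let $Y\ge4$ and $\sqrt Y\le V<Y$. If $\B\subseteq[1,Y]$ is a Sidon set, then
\[
\lambda\bigl(\Delta(\B)\cap(V,Y]\bigr)\le
\log_2\Bigl(\frac{\log Y}{\log V}\Bigr)\,
\lambda\bigl(\Delta(\B)\cap(\sqrt Y,Y]\bigr)+O\Bigl(\frac1{\log Y}\Bigr),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Consider
\[
F(h)=f_{\Delta(\B)}(h)+\frac{|\B|}{2h}
=\frac1{2h}\sum_{b,b'\in\B}e^{-|b-b'|/h}
=\frac1{2\pi}\int_{-\infty}^{\infty}
\Bigl|\sum_{b\in\B}e^{ib\xi}\Bigr|^2\frac{d\xi}{1+h^2\xi^2}.
\]
The last expression shows that $F$ is nonincreasing. So its mean value on
$[V,Y]$, with respect to the measure $dh/(h\log h)$, is at most its mean value
on $[\sqrt Y,Y]$. The two intervals have measures $\log(\log Y/\log V)$ and
$\log2$. Hence
\[
\int_V^YF(h)\frac{dh}{h\log h}\le
\log_2\Bigl(\frac{\log Y}{\log V}\Bigr)\int_{\sqrt Y}^YF(h)\frac{dh}{h\log h}.
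\]
As $|\B|\le3\sqrt Y$, the term $|\B|/(2h)$ contributes $O(1/\log Y)$ to each
integral. Now apply Lemma~\ref{smooth} to both sides.
\end{proof}

\subsection{Cutting the set}
For a Sidon set $\A\subseteq\N$, let
\[
K(Y)=\{n\in\Delta(\A):t_n\le Y<t_n+n\}
\]
be the set of differences that are lost when $\A$ is cut at $Y$.

\begin{lemma}\label{cut}
For every integer $Z\ge2$ there is an integer $Y\in[Z,2Z)$ such that
$\lambda(K(Y))\ll1/\log Z$.
\end{lemma}

\begin{proof}
A given $n$ belongs to $K(Y)$ for at most $n$ integers $Y$. Averaging over
$[Z,2Z)$, we find $Y$ with
\[
\lambda\bigl(K(Y)\cap[1,Z]\bigr)\le\frac1Z\sum_{2\le n\le Z}\frac1{\log n}
\ll\frac1{\log Z}.
\]
For $x\ge Z$ we have $|K(Y)\cap[1,x]|\le A(2Z)A(3x)\ll\sqrt{Zx}$. Summing over
dyadic intervals gives $\lambda(K(Y)\cap(Z,\infty))\ll1/\log Z$ as well.
\end{proof}

\subsection{End of the proof}
The case $\theta=2$ is trivial. Let $\theta<2$, and fix $\sigma>1$ with
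$\theta\sigma^2<2$. Let $Y_j$ be given by Lemma~\ref{cut} for
$Z=\lceil\exp(\sigma^j)\rceil$. Then $\log Y_j=\sigma^j+O(1)$, so the set
$K=\bigcup_jK(Y_j)$ has $\lambda(K)<\infty$. Choose $j_0$ so that
\[
4\le Y_{j-1}<Y_j\le Y_{j-1}^{\sigma^2}\qquad\text{for all }j>j_0,
\]
and for these $j$ put
\[
\B_j=\A\cap(Y_{j-1},Y_j],\qquad V_j=Y_j^{1/(\theta\sigma^2)}>\sqrt{Y_j}.
\]

Let $n\in G_\theta\setminus K$ with $Y_{j_0}<n\le x$. Then $t_n$ and $t_n+n$
lie in the same set $\B_j$, and
\[
Y_j>n\ge t_n^{1/\theta}>Y_{j-1}^{1/\theta}\ge V_j .
\]
In particular $Y_j\le x^2$. Since $\sum_j1/\log Y_j$ converges,
Lemma~\ref{mono} gives
\begin{align*}
\lambda(G_\theta\cap[1,x])
&\le\sum_{j>j_0,\ Y_j\le x^2}\lambda\bigl(\Delta(\B_j)\cap(V_j,Y_j]\bigr)+O(1)\\
&\le\log_2(\theta\sigma^2)\sum_{j>j_0,\ Y_j\le x^2}\lambda\bigl(\Delta(\B_j)\bigr)+O(1),
\end{align*}
where the constants may depend on $\sigma$. The sets $\Delta(\B_j)$ in the
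last sum lie in $[1,x^2]$, and they are disjoint because $\A$ is a Sidon set.
So that sum is at most $\log\log x+O(1)$. Letting $x\to\infty$ and then
$\sigma\to1$ proves Theorem~\ref{lower}.

\section{Proof of Theorem~\ref{power}}

\subsection{Sketch of the proof}
Lemma~\ref{singer} gives no information when $x$ is of order $q$, because the
discarded points might have unusually many close neighbours. We therefore
replace the Singer set by a family of smaller sets with disjoint differences.
The family depends on many independent random parameters, and this lets us
estimate the cost of discarding a point at all the relevant scales. The members
of the family are then placed at the points of a dilated Sidon set. They are
far enough apart that differences between two members do not disturb the next
step.

\subsection{A random difference family}
The algebraic part of the next lemma is the classical product of a cyclic
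difference family with a difference matrix \cite{JK,CC}. We add the random
shifts $\beta_i$.

\begin{lemma}\label{family}
Let $q<X$ be primes, let $N=q^2+q+1$ and $M=NX$, and let $D\subseteq[1,M)$ be
a set of integers. There are Sidon sets $\C_0,\dots,\C_{X-1}\subseteq[0,M)$,
each with at most $q+1$ elements, such that the sets
\[
D,\ \Delta(\C_0),\ \dots,\ \Delta(\C_{X-1})
\]
are pairwise disjoint, and such that, for every $x\ge N$, the number of
positive integers $n\le x$ outside their union is
\[
\ll x\log M\left(\frac{|D|}{qX}+\frac1N+\frac xM\right).
\]
The implied constant is absolute.
\end{lemma}

\begin{proof}
Let the integers $s_0,\dots,s_q$ represent a Singer set modulo $N$. Choose
$\beta_0,\dots,\beta_q\in\Z/X\Z$ and $\tau\in\Z/M\Z$ independently and
uniformly. For $0\le i\le q$ and $0\le j<X$, define $w(i,j)\in[0,M)$ by
\[
w(i,j)\equiv s_i+N(ij+\beta_i)+\tau\pmod M .
\]
For $i\ne i'$, consider the congruence
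\begin{equation}\label{rep}
w(i,j)-w(i',j)\equiv n\pmod M .
\end{equation}
It has no solution if $N\mid n$. If $N\nmid n$, then reduction modulo $N$
determines $i=i(n)$ and $i'=i'(n)$, which are not random. After that,
$j=j(n)$ is determined by
\begin{equation}\label{jn}
(i-i')j+\beta_i-\beta_{i'}\equiv\frac{n-s_i+s_{i'}}N\pmod X,
\end{equation}
since $0<|i-i'|<X$. Thus \eqref{rep} has exactly one solution.

It follows that the sets $\{w(i,j):0\le i\le q\}$ are Sidon sets with disjoint
sets of positive differences. Whenever $d\in D$ is equal to $w(i,j)-w(i',j)$,
we remove $w(i',j)$ from the $j$-th set. Let $\C_j$ be what remains. Only the
estimate is left to prove.

Let $N\le x<M$. Suppose that $n\le x$ lies neither in $D$ nor in any
$\Delta(\C_j)$. There are three cases.
\begin{enumerate}
\item[(a)] $N\mid n$. There are at most $x/N$ such $n$.
\item[(b)] The left side of \eqref{rep} equals $n-M$. This means that
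$w(i',j)\ge M-n$. As $j(n)$ does not depend on $\tau$, the probability of this
event is $n/M$.
\item[(c)] The left side of \eqref{rep} equals $n$, but one of its two terms
has been removed on account of some $d\in D$.
\end{enumerate}
In case (c) we have $j(d)=j(n)$ and $i'(d)\in\{i(n),i'(n)\}$. Moreover
$i(d)\notin\{i(n),i'(n)\}$, for otherwise $d$ and $n$ would be the distance
between the same two points. For a given $d$, the conditions on the indices
restrict $n$ to at most $2q$ classes modulo $N$, and so to at most $4x/q$
values. For each of these values, fix all the $\beta_i$ except $\beta_{i(d)}$.
By \eqref{jn}, this fixes $j(n)$ and leaves $j(d)$ uniformly distributed. So
$j(d)=j(n)$ has probability $1/X$.

Hence the number $R(x)$ of missing integers $n\le x$ has expectation at most
\[
r(x)=\frac xN+\frac{x^2}M+\frac{4x|D|}{qX}.
\]
The sum of $R(x)/r(x)$ over the values $x=2^lN<M$, $l\ge0$, has expectation
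$O(\log M)$. Fix a choice of the parameters for which this sum is $O(\log M)$.
The estimate follows for $N\le x<M/2$ because $R$ is nondecreasing, and it is
trivial for $x\ge M/2$.
\end{proof}

\subsection{Placing the members of the family}

\begin{lemma}\label{place}
Let $X$ be an odd prime, and let $\C_0,\dots,\C_{X-1}\subseteq[0,M)$ be Sidon
sets such that the sets $\Delta(\C_j)$ are pairwise disjoint. Then there is a
Sidon set $\B\subseteq[0,48MX^2)$ which is a union of translates of the
$\C_j$, one for each $j$, and in which elements of different translates are
more than $24MX$ apart.
\end{lemma}

\begin{proof}
Following Erd\H os and Tur\'an \cite{ET}, put $c_j=24Xj+r_j$, where
$r_j\in[0,X)$ is the residue of $j^2$ modulo $X$. The equation
$c_j+c_k=c_l+c_m$ forces $j+k=l+m$ and $j^2+k^2\equiv l^2+m^2\pmod X$, and
hence $\{j,k\}=\{l,m\}$. So the $c_j$ form a Sidon set in $[0,24X^2)$. Let
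\[
\B=\bigcup_{j=0}^{X-1}(2Mc_j+\C_j).
\]
For $j>j'$, a difference between the two translates has the form
\[
2M(c_j-c_{j'})+w-w',\qquad w\in\C_j,\ w'\in\C_{j'}.
\]
It exceeds $46MX-M>24MX$, so it does not occur within a translate. Since
$|w-w'|<M$, it determines $c_j-c_{j'}$, and therefore $j$ and $j'$. Finally,
if $w_1-w_1'=w_2-w_2'$, then $w_1-w_2=w_1'-w_2'$, and both sides vanish
because $\Delta(\C_j)\cap\Delta(\C_{j'})=\emptyset$.
\end{proof}

\subsection{The inductive step}
For $\sqrt2<\rho<3/2$, put
\[
\alpha=\rho-\frac{\rho^2}2,\qquad \kappa=\rho^2-\rho,\qquad
s=\frac{\rho^2}2-1,\qquad\gamma=2\rho^2-\rho .
\]
These numbers satisfy
\[
2\alpha+\kappa=\rho,\qquad\alpha+\kappa=1+s,\qquad\alpha<\kappa,\qquad
0<s<2\alpha<1-s .
\]
As $\rho\to\sqrt2$ we have $\gamma\to4-\sqrt2$ and $s\to0$. Fix $\rho$ so that
\begin{equation}\label{rho}
\frac{\gamma}{1-s}<4-\sqrt2+\varepsilon .
\end{equation}
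From now on, implied constants may depend on $\rho$.

Let $L_0$ be large in terms of $\rho$, and let $L_{k+1}=L_k^\rho$. Choose
primes
\[
q_k\in[L_k^\alpha,2L_k^\alpha],\qquad X_k\in[L_k^\kappa,2L_k^\kappa],
\]
so that $q_k<X_k$. Put
\[
N_k=q_k^2+q_k+1,\qquad M_k=N_kX_k,\qquad W_k=48M_kX_k^2 .
\]
Then $L_{k+1}\le M_k\le24L_{k+1}$ and $W_k\ll L_k^\gamma$. Moreover
$M_kX_k\ge L_k^{\rho^2}=L_{k+2}$ and $W_{k-1}\ll L_k^{2\rho-1}$. Since
$2\rho-1<\rho^2$, we obtain
\begin{equation}\label{chain}
10W_{k-1}\le M_{k+1}\le24M_kX_k\le W_k\qquad(k\ge1).
\end{equation}

Start with $\A_0=\{1\}$, and suppose that $\A_{k-1}\subseteq[1,10W_{k-1}]$ is
a Sidon set. Apply Lemma~\ref{family} with $q_k$, $X_k$ and
\[
D_k=\Delta(\A_{k-1})\cap[1,M_k),
\]
and let $\B_k\subseteq[0,W_k)$ be obtained from the resulting family by
Lemma~\ref{place}. An element of $\Delta(\B_k)$ is either less than $M_k$ and
outside $D_k$, or larger than $24M_kX_k$. By \eqref{chain}, in neither case
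does it belong to $\Delta(\A_{k-1})$. Lemma~\ref{join}, with $H=10W_{k-1}$ and
$W=W_k$, now gives a Sidon set $\A_k\subseteq[1,10W_k]$. The union
$\A=\bigcup_k\A_k$ is a perfect difference set.

\subsection{The exceptional set}
We first bound $|D_k|$. We have $D_1=\emptyset$. For $k\ge1$,
Lemma~\ref{join}\,(iii) and \eqref{chain} show that $D_{k+1}$ has at most one
element outside $\Delta(\A_{k-1})\cup[1,M_k)$. Also
\[
|\A_{k-1}|\le1+\sum_{i=1}^{k-1}\bigl((q_i+1)X_i+2\bigr)
\ll L_{k-1}^{\rho^2/2}=L_{k+1}^{1/2}.
\]
Hence $|D_{k+1}|\le|\A_{k-1}|^2+M_k\ll L_{k+1}$, and so
\[
\frac{|D_k|}{q_kX_k}+\frac1{N_k}\ll L_k^{-s}\qquad(k\ge1).
\]

Put $T_k=L_k^{1-s}$, so that $T_k\ge N_k$. If $T_k<x\le T_{k+1}$, then
$x/M_k\le L_k^{-s}$ and $x\le L_k^{3/2}$. Lemma~\ref{family} therefore gives
\begin{equation}\label{missing}
\#\{n\le x:n\notin\Delta(\A_k)\}\ll xL_k^{-s}\log L_k\ll x^{1-s/2}.
\end{equation}
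On the other hand, if $n>T_k$ and $n\in\Delta(\A_k)$, then
\[
t_n\le10W_k\ll L_k^\gamma\le n^{\gamma/(1-s)} .
\]
By \eqref{rho}, this implies $t_n\le n^{4-\sqrt2+\varepsilon}$ once $k$ is
large. So, for large $k$, every exceptional integer in $(T_k,x]$ is counted in
\eqref{missing}. Summing over the rapidly increasing sequence $T_k$ proves
Theorem~\ref{power} with $\delta=s/2$.

\section{Remarks and open problems}

\subsection{Asymptotic density}
Let $\theta^*$ be the infimum of the $\theta$ for which some perfect
difference set has $t_n\le n^\theta$ on a set of asymptotic density one.
Corollary~\ref{cor} and Theorem~\ref{power} give
\[
2\le\theta^*\le4-\sqrt2 .
\]
To approach the lower bound by the method of Section~2, one would need to know
that, in a suitable Singer set, pairs of points at distance much less than $q$
rarely have a third point nearby. We have not been able to prove this.

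\begin{problem}
Is $\theta^*=2$? Is there even a perfect difference set with
$t_n\le n^{2+o(1)}$ for all $n$?
\end{problem}

\subsection{Exponents below two}
In Theorem~\ref{upper}, the set $G_\theta$ with $1<\theta<2$ nearly fills some
long intervals and is very sparse in others. Theorem~\ref{lower} shows that the
lower asymptotic density of $G_\theta$ never exceeds $\log_2\theta$. We do not
know whether it can be positive.

\begin{problem}
Are there a Sidon set and an exponent $\theta<2$ for which $G_\theta$ has
positive lower asymptotic density?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AK}
N. Alon and M. N. Kolountzakis,
\emph{On a problem of Erd\H os and Tur\'an and some related results},
J. Number Theory \textbf{55} (1995), 82--93.

\bibitem{Bl}
T. F. Bloom, \emph{Erd\H os problem 1194},
\texttt{https://www.erdosproblems.com/1194}.

\bibitem{CN}
J. Cilleruelo and M. B. Nathanson,
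\emph{Perfect difference sets constructed from Sidon sets},
Combinatorica \textbf{28} (2008), 401--414. Numbering as in
arXiv:math/0609244.

\bibitem{CC}
M. J. Colbourn and C. J. Colbourn,
\emph{Recursive constructions for cyclic block designs},
J. Statist. Plann. Inference \textbf{10} (1984), 97--103.

\bibitem{ET}
P. Erd\H os and P. Tur\'an,
\emph{On a problem of Sidon in additive number theory, and on some related
problems}, J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{JK}
M. Jimbo and S. Kuriki,
\emph{On a composition of cyclic 2-designs},
Discrete Math. \textbf{46} (1983), 249--255.

\bibitem{Kr}
F. Kr\"uckeberg,
\emph{$B_2$-Folgen und verwandte Zahlenfolgen},
J. Reine Angew. Math. \textbf{206} (1961), 53--60.

\bibitem{Le}
V. F. Lev,
\emph{Reconstructing integer sets from their representation functions},
Electron. J. Combin. \textbf{11} (2004), Research Paper 78.

\bibitem{MW}
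W.-X. Ma and B.-L. Wu,
\emph{Dense sets with prescribed difference representation functions},
arXiv:2610.27786.

\bibitem{OB}
K. O'Bryant,
\emph{On the thickness of infinite generalized Sidon sets, I},
arXiv:2606.28651.

\bibitem{Ru}
I. Z. Ruzsa,
\emph{An infinite Sidon sequence},
J. Number Theory \textbf{68} (1998), 63--71.

\bibitem{Si}
J. Singer,
\emph{A theorem in finite projective geometry and some applications to number
theory}, Trans. Amer. Math. Soc. \textbf{43} (1938), 377--385.

\bibitem{St}
A. St\"ohr,
\emph{Gel\"oste und ungel\"oste Fragen \"uber Basen der nat\"urlichen
Zahlenreihe. II}, J. Reine Angew. Math. \textbf{194} (1955), 111--140.

\end{thebibliography}

\end{document}
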